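\documentclass[a4paper,11pt]{amsart}

\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\setlist[itemize]{leftmargin=*}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\df}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
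\newcommand{\cR}{{\mathcal R}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\II}{{\mathfrak I}}
\newcommand{\gS}{{\mathfrak S}}
\newcommand{\vphi}{{\bm \phi}}
\newcommand{\vt}{{\bm t}}
\newcommand{\vv}{{\bm v}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nt}{\abs{\vt}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\osc}{osc}

\title[The Bettin--Drappeau estimate]{A short proof of the Bettin--Drappeau estimate for rational continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short and self-contained proof of the theorem of Bettin and Drappeau which evaluates, with a power saving, the characteristic function of Birkhoff sums of the Gauss map along rational orbits. The hypotheses and the error terms are those of the original statement.

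  The main step is a resolvent bound for the twisted transfer operator which is uniform in the height. It holds in a norm measuring local oscillation in mean square, and it comes from a variance identity. The cost function is then a small perturbation at all heights, and neither oscillatory integrals nor the spectral theory of quasi-compact operators are needed.
\end{abstract}

\subjclass[2020]{11A55 (Primary); 37C30, 11K50, 60F05 (Secondary)}
\keywords{Continued fractions, Birkhoff sums, transfer operator, Dolgopyat estimate}

\maketitle

\section{Costs along rational orbits}

Let~$T(x)=\{1/x\}$ be the Gauss map. The orbit of a rational~$x\in(0,1]$ reaches~$0$ after a finite number~$r(x)$ of steps, and to a cost function~$\phi$ one attaches the sum
$$ S(x)=\sum_{j=1}^{r(x)}\phi(T^{j-1}x). $$
We write~$q(x)$ for the denominator of~$x$, and~$\E_Q$ for the average over
$$ \Omega_Q:=\{x\in\Q\cap(0,1] : q(x)\leq Q\}. $$

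Such sums describe the values of quantum modular forms of weight zero: if~$f:\Q\to\CC$ is even and $1$-periodic, and~$\phi(x)=f(x)-f(-1/x)$, then~$f(x)=f(0)+S(x)$. When the cost is allowed to depend periodically on~$j$, the examples include, up to bounded terms:
\begin{itemize}
  \item central values of the Estermann function,
  \item central modular symbols of cusp forms of level one,
  \item Dedekind sums, and sums of powers of partial quotients.
\end{itemize}

Bettin and Drappeau~\cite{BD} derived Gaussian or stable limit laws for all of these from one estimate, of the shape
\begin{equation}\label{eq:informal}
  \E_Q(\e^{itS(x)})=\exp\{U(t)\log Q+V(t)+O(Q^{-\delta})\}\qquad(t\text{ real and small}).
\end{equation}
It holds for piecewise H\"older costs under very weak moment conditions, and builds on work of Baladi and Vall\'ee~\cite{BV} on piecewise constant costs of logarithmic growth. This is Theorem~3.1 of~\cite{BD}, the precise form of their Theorem~1.1, and it is restated below as Theorem~\ref{th:main}.

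Our purpose is to give a shorter and more elementary proof of it. We assume only the recurrence for continuants, the invariance of the Gauss measure, Neumann series, and basic complex analysis.

\section{Overview}

\subsection{Reduction to a resolvent bound}

Following Vall\'ee~\cite{Vallee}, one writes the Dirichlet series~$\sum_x q(x)^{-2-z}\e^{itS(x)}$ in terms of~$(\Id-\Pi_{z,t})^{-1}$, where~$\Pi_{z,t}$ is a weighted transfer operator. The power saving in~\eqref{eq:informal} comes from continuing this resolvent to a strip around the line~$z=i\tau$, $\tau\in\R$. We keep this framework.

In~\cite[Sections~4--7]{BD}, small heights~$\tau$ are handled by the perturbation theory of quasi-compact operators, and moderate heights by an aperiodicity argument. For large heights, the method of Dolgopyat~\cite{Dolgopyat}, in the form given to it in~\cite{BV}, is carried out with the cost in place. This takes a van der Corput lemma for H\"older amplitudes, an estimate for the distribution of~$h''/h'$ over the inverse branches~$h$, a passage from~$L^2$ to~$L^\infty$, and an iteration over about~$\log\abs\tau$ steps. The resulting bound on the line~$z=i\tau$ is~$O(\log\abs{\tau})$. A bound which grows with~$\tau$ does not let one pass from~$t=0$ to~$t\neq0$ by perturbation.

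We replace the H\"older norm by its mean-square analogue, and show that at~$t=0$ the resolvent is then \emph{bounded} for~$\abs\tau\geq\tau_0$, whatever~$\tau_0>0$ (Proposition~\ref{prop:resolvent}). The reason is as follows. An iterate of the transfer operator is an average over inverse branches, so the loss in squared $L^2$ norm is a variance. If that loss is small, the image of a function must oscillate at the frequency dictated by most branches. But branches with last digit~$1$ and branches with last digit~$4$ dictate different frequencies, so the image is small. This covers moderate and large heights together, and the cost is put back by a Neumann series. Near~$z=0$, another Neumann series reduces the problem to the zero of a scalar function.

The argument is related to earlier work in the following ways.
\begin{itemize}
  \item Norms depending on the height, and the comparison of two branches at scale~$1/\abs\tau$, are due to Dolgopyat~\cite{Dolgopyat}. Our Lemma~\ref{lem:variance} combines them with a quantitative form of the classical convexity proof of aperiodicity~\cite[Proposition~6.1]{PP}. The oscillation norms are a variant of those of Keller~\cite{Keller}. The device of lowering the H\"older exponent to tame~$\e^{it\phi}$ is taken from~\cite{BD}.
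  \item That spaces built on~$L^2$ give contraction in a number of steps independent of the frequency was shown by Tsujii~\cite{Tsujii} and Faure~\cite{Faure}, for smooth maps with finitely many branches, through Fourier and semiclassical analysis. See~\cite{AFW} for truncations of the Gauss map, and~\cite{CF} for a recent Dolgopyat estimate in Sobolev norms. We have not found the variance argument in the literature. The analogues of~\cite{BV} in~\cite{LS,KLL} use oscillatory integrals.
  \item Morris~\cite{Morris} gave a short proof of the Gaussian law for bounded digit costs which avoids large heights, at the price of any error term. Recently, Kim and Lee~\cite{KL} and El-Baz, Str\"ombergsson and Wu~\cite{ESW} obtained limit laws with a fixed denominator, notably for Lipschitz costs and for Dedekind sums, from bilinear forms in Kloosterman sums. These results assert convergence in law, and do not contain~\eqref{eq:informal}.
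\end{itemize}

\subsection{Statement of the theorem}

Let~$\I=[0,1]$, let~$\xi(x)=1/((1+x)\log2)$, and let~$\df\mu=\xi\df x$ be the Gauss measure. For a function~$f$ on an interval, put
$$ [f]_\kappa:=\sup_{x\neq y}\frac{\abs{f(x)-f(y)}}{\abs{x-y}^\kappa}. $$
Let~$m,d\geq1$, and let~$(\vphi_j)_{j\geq1}$ be an $m$-periodic sequence of functions~$(0,1]\to\R^d$. Set~$S(1):=0$,
$$ S(x):=\sum_{j=1}^{r(x)}\vphi_j(T^{j-1}x)\quad(x\in\Q\cap(0,1)),\qquad \vphi:=\sum_{j=1}^m\vphi_j\circ T^{j-1}, $$
and
$$ \II(\vt):=\int_0^1(\e^{i\ip{\vt,\vphi}}-1)\df\mu,\qquad \fd:=\frac{m\pi^2}{12\log2}. $$
With~$J_a:=(\frac1{a+1},\frac1a)$, the hypothesis is that for some~$\alpha_0>0$, $\kappa_0,\lambda_0\in(0,1]$ and~$K<\infty$,
\begin{equation}\label{eq:hyp}
  \sum_{a\geq1}\frac1{a^2}\Big(\sup_{\overline{J_a}}\abs{\vphi_j}^{\alpha_0}+[\vphi_j|_{J_a}]_{\kappa_0}^{\lambda_0}\Big)\leq K\qquad(1\leq j\leq m).
\end{equation}

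\begin{theorem}[{\cite[Theorem~3.1]{BD}}]\label{th:main}
  Assume~\eqref{eq:hyp}, and let~$\eps>0$. There are~$t_0,\delta>0$ and complex-valued functions~$U,V$ such that, for~$Q\geq1$ and~$\vt\in\R^d$ with~$\nt\leq t_0$,
  \begin{align}
    \E_Q\big(\e^{i\ip{\vt,S(x)}}\big)&=\exp\big\{U(\vt)\log Q+V(\vt)+O(Q^{-\delta})\big\},\label{eq:main}\\
    U(\vt)&=\fd^{-1}\II(\vt)+O(\nt^2+\nt^{2\alpha_0-\eps}),\label{eq:U1}\\
    V(\vt)&=O(\nt+\nt^{\alpha_0-\eps}).\label{eq:V}
  \end{align}
  When~$\alpha_0>1$, we also have, for some real~$d\times d$ matrix~$C_\vphi$,
  \begin{equation}\label{eq:U2}
    U(\vt)=\fd^{-1}\II(\vt)+\vt^TC_\vphi\vt+O(\nt^3+\nt^{1+\alpha_0-\eps}).
  \end{equation}
  For given~$m$ and~$d$, the numbers~$t_0,\delta$ and the implied constants depend only on~$\alpha_0$, $\kappa_0$, $\lambda_0$, $K$ and~$\eps$.
\end{theorem}

\begin{remark}
  No continuity is required at the points~$1/a$. The matrix~$C_\vphi$ can be read off~\eqref{eq:second}. The passage from Theorem~\ref{th:main} to individual limit laws is carried out in~\cite[Section~9]{BD}, and we do not repeat it.
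\end{remark}

\subsection*{Notations}

Implied constants may depend on the parameters listed in Theorem~\ref{th:main}, and~$t_0\leq1$ will be decreased finitely many times. The norm on~$\R^d$ is Euclidean. We write~$\mu(f)=\int f\df\mu$, and~$\norm{f}_p$ for the norm in~$L^p(\mu)$. An operator norm is denoted like the norm which induces it. Throughout, $z=\sigma+i\tau$.

\section{Lemmas}

\subsection{Inverse branches}

For an integer~$a\geq1$ let~$h_a(x)=1/(a+x)$, and let~$\cH^n$ be the set of maps~$h=h_{a_1}\circ\dots\circ h_{a_n}:\I\to\I$. We call~$a_n$ the last digit of~$h$, and put
$$ q_h:=\abs{h'}^{-1/2},\qquad \rho_h:=\abs{h'}\,\frac{\xi\circ h}{\xi},\qquad w_h:=\abs{h'(0)}. $$
By the chain rule, $q_{h\circ k}=(q_h\circ k)q_k$ and~$\rho_{h\circ k}=(\rho_h\circ k)\rho_k$. For~$n\geq1$ we have~$q_h(x)=q_n+q_{n-1}x$, where~$q_{-1}=0$, $q_0=1$ and~$q_j=a_jq_{j-1}+q_{j-2}$. This recurrence gives~$q_n^2\geq2^{n-1}$, $q_n\geq a_1\dotsm a_n$ and~$a_n\leq q_n/q_{n-1}\leq a_n+1$. Hence, on~$\I$,
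\begin{gather}
  \abs{h'}\leq w_h\leq\min\big(2^{1-n},(a_1\dotsm a_n)^{-2}\big),\qquad \tfrac18w_h\leq\rho_h\leq2w_h,\qquad \abs{\rho_h'}\ll w_h,\label{eq:branch}\\
  \frac1{a_n+2}\leq(\log q_h)'\leq\frac1{a_n}.\label{eq:slope}
\end{gather}
The invariance of~$\mu$ and a change of variables give
\begin{equation}\label{eq:inv}
  \sum_{h\in\cH^n}\rho_h=1,\qquad \mu\Big(\sum_{h\in\cH^n}\rho_h\,f\circ h\Big)=\mu(f)\quad(f\in L^1(\mu)).
\end{equation}
In particular~$\sum_{h\in\cH^n}w_h\leq8$.

\subsection{Oscillation norms}

Let~$\kappa\in(0,1)$; its value is fixed in Section~\ref{sec:cost}. For continuous~$f:\I\to\CC$ and~$\eta>0$, let
$$ \osc_\eta f(x):=\max\{\abs{f(y)-f(x)} : y\in\I,\ \abs{y-x}\leq\eta\}. $$
For~$p\in\{2,\infty\}$ and~$B\geq1$, define
$$ \norm f_{p,B}:=\norm f_p+\sup_{\eta>0}\,(B\eta)^{-\kappa}\norm{\osc_\eta f}_p. $$
Different values of~$B$ give equivalent norms, and we let~$\cB_p$ be the space of continuous functions for which they are finite. Since~$\norm f_\infty\leq\abs{f(x)}+\osc_1f(x)$ for every~$x$, we have
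\begin{equation}\label{eq:sup}
  \norm f_\infty\leq B^\kappa\norm f_{p,B}.
\end{equation}
Cauchy sequences therefore converge uniformly, and~$\cB_p$ is a Banach space. The space~$\cB_\infty$ is the usual H\"older algebra, with the submultiplicative norms~$\norm f_{\infty,B}=\norm f_\infty+B^{-\kappa}[f]_\kappa$. We abbreviate~$\norm{\cdot}:=\norm{\cdot}_{\infty,1}$.

\begin{lemma}\label{lem:weights}
  Let~$n\geq1$, $B\geq 1$ and~$p\in\{2,\infty\}$. For~$h\in\cH^n$ let~$g_h\in\cB_\infty$ and~$c_h=\norm{g_h}_{\infty,B}$, and put
  $$ Gf:=\sum_{h\in\cH^n}\rho_h\,g_h\,f\circ h,\qquad N_\infty:=\sum_hw_hc_h,\qquad N_2:=\Big(\sum_hw_hc_h^2\Big)^{1/2}. $$
  If~$N_p<\infty$, then~$G$ acts on~$\cB_p$ and, with an absolute constant,
  $$ \norm{Gf}_{p,B}\ll N_p\big(\norm f_p+2^{-\kappa n}\norm f_{p,B}\big). $$
\end{lemma}

\begin{proof}
  The series converges uniformly, since~$N_\infty\ll N_2$. The positive operator~$G^+f=\sum_h\rho_hc_h\,f\circ h$ has norm~$O(N_p)$ for~$\norm\cdot_p$. This is clear if~$p=\infty$, and if~$p=2$ it follows from~\eqref{eq:inv} and
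  $$ \abs{G^+f}^2\leq\Big(\sum_h\rho_hc_h^2\Big)\Big(\sum_h\rho_h\abs{f\circ h}^2\Big). $$
  If~$\abs{x-y}\leq\eta$, then~\eqref{eq:branch} gives~$\abs{h(x)-h(y)}\leq2^{1-n}\eta$ and
  $$ \abs{(\rho_hg_h)(y)}\ll\rho_h(x)c_h,\qquad \abs{(\rho_hg_h)(y)-(\rho_hg_h)(x)}\ll\rho_h(x)c_h(B\eta)^\kappa. $$
  We thus have, pointwise,
  $$ \abs{Gf}\leq G^+\abs f,\qquad \osc_\eta(Gf)\ll G^+(\osc_{2^{1-n}\eta}f)+(B\eta)^\kappa G^+\abs f, $$
  and it remains to take~$L^p$ norms.
\end{proof}

\subsection{The cost function}\label{sec:cost}

Fix~$\alpha\in(0,\alpha_0)$ with~$\alpha\geq\alpha_0-\eps/2$, and with~$\alpha>1$ if~$\alpha_0>1$. Let
$$ \beta:=\min(1,\alpha),\qquad\gamma:=\min(2,\alpha). $$
For~$h=h_{a_1}\circ\dots\circ h_{a_m}$, the function~$\vphi\circ h=\sum_{j\leq m}\vphi_j\circ h_{a_j}\circ\dots\circ h_{a_m}$ extends from~$(0,1)$ to a $\kappa_0$-H\"older function~$\vphi_h$ on~$\I$. Put~$A_h:=1+\norm{\vphi_h}_\infty$ and~$D_h:=1+[\vphi_h]_{\kappa_0}$. Inverse branches being $1$-Lipschitz, \eqref{eq:hyp} and~\eqref{eq:branch} give
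$$ \sum_{h\in\cH^m}w_hM_h\ll1,\qquad\text{where}\quad M_h:=\max\big(A_h^{\alpha_0},D_h^{\lambda_0},q_h(1)^{1/2}\big). $$
Choose~$\theta\in(0,\beta/4]$ with~$\alpha/\alpha_0+2\theta/\lambda_0+4\theta\leq1$, and set
$$ \kappa:=\theta\kappa_0,\qquad Z_h:=(D_h\,q_h(1))^\theta. $$
Then~$A_h^\alpha Z_h^2\leq M_h$, so that
\begin{equation}\label{eq:moment}
  \sum_{h\in\cH^m}w_hA_h^\alpha Z_h^2\ll1.
\end{equation}

\begin{lemma}\label{lem:exp}
  Let~$h\in\cH^m$ and~$X_h=X_h(z,\vt):=i\ip{\vt,\vphi_h}-z\log q_h$. For~$\abs z\leq\theta$ and~$\nt\leq1$,
  \begin{align*}
    \norm{\e^{X_h}-1}&\ll(\abs z+\nt^b)A_h^bZ_h&&(\theta\leq b\leq1),\\
    \norm{\e^{X_h}-1-X_h}&\ll(\abs z+\nt)^bA_h^bZ_h&&(1\leq b\leq2).
  \end{align*}
\end{lemma}

\begin{proof}
  Let~$u=-z\log q_h$ and~$v=\ip{\vt,\vphi_h}$. By~\eqref{eq:slope}, $\norm{\log q_h}\leq1+\log q_h(1)$, so that
  $$ \Big\|\sum_{j\geq k}\frac{u^j}{j!}\Big\|\leq\Big(\frac{\abs z}\theta\Big)^k\e^{\theta\norm{\log q_h}}\ll\abs z^kq_h(1)^\theta\qquad(k=0,1,2). $$
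  The function~$v$ is real, with~$\abs v\leq\nt A_h$ and~$[v]_{\kappa_0}\leq\nt D_h$. Hence
  $$ \abs{v(x)-v(y)}^b\leq(2\nt A_h)^bD_h^\theta\abs{x-y}^\kappa\qquad(b\geq\theta). $$
  For~$\theta\leq b\leq1$, the map~$s\mapsto\e^{is}$ is $b$-H\"older on~$\R$ with constant~$2$, and so~$\norm{\e^{iv}-1}\ll(\nt A_h)^bD_h^\theta$. For~$1\leq b\leq2$, the derivative of~$\e^{is}-1-is$ has modulus at most~$2\abs s^{b-1}$, and the last display with exponent~$1$ gives~$\norm{\e^{iv}-1-iv}\ll(\nt A_h)^bD_h^\theta$. We insert these bounds in
  \begin{align*}
    \e^{X_h}-1&=(\e^u-1)+\e^u(\e^{iv}-1),\\
    \e^{X_h}-1-X_h&=(\e^u-1-u)+(\e^u-1)(\e^{iv}-1)+(\e^{iv}-1-iv).\qedhere
  \end{align*}
\end{proof}

\section{Bounds for the transfer operator}

From now on,
$$ B:=1+\abs\tau. $$
We begin with the operator~$\LL_\tau$, which carries no cost. Its iterates are
$$ \LL_\tau^nf=\sum_{h\in\cH^n}\rho_h\,q_h^{-i\tau}\,f\circ h. $$
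By~\eqref{eq:slope} we have~$\abs{q_h(x)^{-i\tau}-q_h(y)^{-i\tau}}\leq\min(2,B\abs{x-y})$, whence~$\norm{q_h^{-i\tau}}_{\infty,B}\leq3$. Lemma~\ref{lem:weights} yields
\begin{equation}\label{eq:LY}
  \norm{\LL_\tau^nf}_{p,B}\ll\norm f_p+2^{-\kappa n}\norm f_{p,B}\qquad(p\in\{2,\infty\}).
\end{equation}
In particular~$\norm{\LL_\tau^n}_{p,B}\ll1$, uniformly in~$n$ and~$\tau$.

\subsection{The central point}

Let~$\PP f:=\mu(f)\1$. The next lemma is a form of the Gauss--Kuzmin--L\'evy theorem. For completeness we prove it, by Doeblin's classical minorisation argument.

\begin{lemma}\label{lem:central}
  The operator~$\Id-\LL_0^m+\PP$ has a bounded inverse~$\cR_0$ on~$\cB_\infty$. It satisfies~$\cR_0\1=\1$ and~$\mu(\cR_0f)=\mu(f)$.
\end{lemma}

\begin{proof}
  Let~$\norm f\leq1$ with~$\mu(f)=0$, let~$f_j=\LL_0^{jn}f$, and let~$d_j$ be the diameter of~$f_j(\I)$. Write
  $$ f_{j+1}(x)=\sum_{h\in\cH^n}\tfrac1{16}\rho_h(0)f_j(h(x))+\sum_{h\in\cH^n}\big(\rho_h(x)-\tfrac1{16}\rho_h(0)\big)f_j(h(x)). $$
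  As~$\norm{f_j}\ll1$, the first sum varies by~$O(2^{-\kappa n})$ over~$\I$. The coefficients of the second are non-negative by~\eqref{eq:branch}, and add up to~$\frac{15}{16}$. So~$d_{j+1}\leq\frac{15}{16}d_j+O(2^{-\kappa n})$. Since~$\mu(f_n)=0$, we get
  $$ \norm{f_n}_\infty\leq d_n\ll(\tfrac{15}{16})^n+2^{-\kappa n}, $$
  and by~\eqref{eq:LY} the same bound holds for~$\norm{f_{n+1}}$. Take for~$n$ a large multiple of~$m$, and~$k=n(n+1)/m$. Then~$(\LL_0^m-\PP)^k=\LL_0^{mk}(\Id-\PP)$ has norm at most~$\frac12$, which gives the inverse. The two identities hold for~$\Id-\LL_0^m+\PP$ by~\eqref{eq:inv}, hence for~$\cR_0$.
\end{proof}

\subsection{Contraction away from the central point}

The following inequality is the heart of the proof.

\begin{lemma}\label{lem:variance}
  Let~$\tau\in\R$, $n\geq1$, $f\in\cB_2$ and~$F=\LL_\tau^nf$. Then~$\norm F_2\leq\norm f_2$ and, with an absolute constant,
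  \begin{equation}\label{eq:variance}
    \frac{\tau^2}{B^2}\norm F_2^2\ll\norm f_2^2-\norm F_2^2+4^{-\kappa n}\norm f_{2,B}^2.
  \end{equation}
\end{lemma}

\begin{proof}
  Call~$E$ the right-hand side, and let~$e_h=\abs{f\circ h-q_h^{i\tau}F}$ for~$h\in\cH^n$. At each point, $F$ is the mean of the numbers~$q_h^{-i\tau}f\circ h$ for the probabilities~$\rho_h$. Their variance is
  $$ \sum_h\rho_he_h^2=\sum_h\rho_h\abs{f\circ h}^2-\abs F^2, $$
  and on integrating we find
  \begin{equation}\label{eq:defect}
    \sum_h\mu(\rho_he_h^2)=\norm f_2^2-\norm F_2^2.
  \end{equation}
  This proves the first claim.

  For~$x\in\I$, let~$x'=x+\frac1{2B}$ if~$x\leq\frac12$, and~$x'=x-\frac1{2B}$ otherwise. Then~$x'\in\I$, and we have~$\int g(x')\df\mu(x)\ll\mu(g)$ for~$g\geq0$. Put~$u_h(x)=(q_h(x)/q_h(x'))^{i\tau}$. Since~$\abs{h(x)-h(x')}\leq2^{-n}/B$,
  \begin{align*}
    \abs{u_h(x)F(x)-F(x')}&=\abs{q_h(x)^{i\tau}F(x)-q_h(x')^{i\tau}F(x')}\\
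    &\leq e_h(x)+e_h(x')+(\osc_{2^{-n}/B}f)(h(x)).
  \end{align*}
  We square, multiply by~$w_h\asymp\rho_h$, sum and integrate. By~\eqref{eq:defect} and~\eqref{eq:inv}, this gives
  $$ \sum_{h\in\cH^n}w_h\int_0^1\abs{u_h(x)F(x)-F(x')}^2\df\mu(x)\ll E. $$
  Over the branches with last digit~$a$ we have~$\sum\rho_h=\rho_{h_a}$, so that~$\sum w_h\asymp a^{-2}$. There are therefore a branch~$h$ with last digit~$1$, and a branch~$k$ with last digit~$4$, for which the integral is~$O(E)$. By the triangle inequality,
  $$ \norm{(u_h-u_k)F}_2^2\ll E. $$
  By~\eqref{eq:slope}, the derivative of~$\log(q_h/q_k)$ lies between~$\frac13-\frac14$ and~$1$. Hence~$u_h/u_k=\e^{i\vartheta}$ with~$\frac{\abs\tau}{24B}\leq\abs\vartheta\leq\frac12$ at every point. Thus~$\abs{u_h-u_k}\gg\abs\tau/B$, and~\eqref{eq:variance} follows.
\end{proof}

\begin{proposition}\label{prop:resolvent}
  Let~$\tau_0>0$. For~$\abs\tau\geq\tau_0$, the operator~$\Id-\LL_\tau^m$ is invertible on~$\cB_2$, and
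  $$ \norm{(\Id-\LL_\tau^m)^{-1}}_{2,B}\ll_{\tau_0}1. $$
\end{proposition}

\begin{proof}
  Let~$\norm f_{2,B}\leq1$ and~$f_j=\LL_\tau^{jn}f$, so that~$\norm{f_j}_{2,B}\ll1$. We apply Lemma~\ref{lem:variance} to~$f_0,\dotsc,f_{n-1}$ and add up. The norms~$\norm{f_j}_2$ are non-increasing and the right-hand sides telescope, so
  $$ n\norm{f_n}_2^2\leq\sum_{j=1}^n\norm{f_j}_2^2\ll_{\tau_0}1+n4^{-\kappa n}\ll1. $$
  By~\eqref{eq:LY}, we deduce~$\norm{f_{n+1}}_{2,B}\ll_{\tau_0}n^{-1/2}$. Taking for~$n$ a large multiple of~$m$, we obtain an integer~$k=n(n+1)/m$, \emph{independent of~$\tau$}, with~$\norm{\LL_\tau^{mk}}_{2,B}\leq\frac12$. Hence~$\sum_{j\geq0}\norm{\LL_\tau^{mj}}_{2,B}\ll k$.
\end{proof}

\subsection{Perturbation}

We now introduce the cost. With~$X_h=X_h(z,\vt)$ as in Lemma~\ref{lem:exp}, let
$$ \Pi_{z,\vt}f:=\sum_{h\in\cH^m}\rho_h\,\e^{X_h}f\circ h,\qquad \Delta=\Delta_{z,\vt}:=\Pi_{z,\vt}-\LL_0^m, $$
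and, when~$\alpha>1$, let~$\DD_{z,\vt}f:=\sum_{h\in\cH^m}\rho_hX_h\,f\circ h$. Note that~$\DD_{z,\vt}$ is $\R$-linear in~$(z,\vt)$.

\begin{lemma}\label{lem:perturb}
  Let~$\nt\leq1$. On each of~$\cB_2$ and~$\cB_\infty$, the operator~$\Pi_{z,\vt}$ is bounded and holomorphic in~$z$ for~$\abs\sigma<\theta$. Moreover,
  \begin{align}
    \norm{\Pi_{z,\vt}-\LL_\tau^m}_{2,B}&\ll\abs\sigma+\nt^{\beta/2}&&(\abs\sigma<\theta),\label{eq:pert-large}\\
    \norm{\Delta_{z,\vt}}&\ll\abs z+\nt^\beta&&(\abs z<\theta),\label{eq:pert-small}\\
    \norm{\Delta_{z,\vt}-\DD_{z,\vt}}&\ll(\abs z+\nt)^\gamma&&(\abs z<\theta,\ \alpha>1).\label{eq:pert-second}
  \end{align}
\end{lemma}

\begin{proof}
  We use Lemma~\ref{lem:weights}, with~$g_h$ equal in turn to
  $$ q_h^{-i\tau}(\e^{X_h(\sigma,\vt)}-1),\qquad\e^{X_h}-1,\qquad\e^{X_h}-1-X_h. $$
  These are bounded by Lemma~\ref{lem:exp} with~$b=\beta/2$, $\beta$ and~$\gamma$ respectively, and the three estimates follow from~\eqref{eq:moment}. Each term of the series~$\Pi_{z,\vt}$ is entire in~$z$, and~$\norm{\e^{X_h}}\ll B^\kappa A_h^{\beta/2}Z_h$ for~$\abs\sigma<\theta$. By Lemma~\ref{lem:weights} applied to its tails, the series converges locally uniformly in both operator norms.
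\end{proof}

\section{Continuation of the generating series}

For~$\sigma>0$, let
$$ \gS(z,\vt):=\sum_{x\in\Q\cap(0,1]}q(x)^{-2-z}\e^{i\ip{\vt,S(x)}}. $$
The last steps of an orbit are accounted for by the linear form
$$ \FF_{z,\vt}f:=\sum_{y\in Y}q(y)^{-2-z}\e^{i\ip{\vt,S(y)}}\xi(y)f(y),\qquad Y:=\{y\in\Q\cap(0,1):r(y)\leq m\}. $$
As~$q(y)$ is at least the product of the partial quotients of~$y$, the hypothesis~\eqref{eq:hyp} gives
$$ \sum_{y\in Y}\big(q(y)^{-3/2}+q(y)^{-2}\abs{S(y)}^\beta\big)\ll1. $$
For~$\sigma\geq-\frac14$, the form~$\FF_{z,\vt}$ on~$C(\I)$ is therefore holomorphic in~$z$ and of norm~$O(1)$. Changing first~$z$ and then~$\vt$, we also find
\begin{equation}\label{eq:F}
  \FF_{z,\vt}=\FF_{0,0}+O(\abs z+\nt^\beta).
\end{equation}

\begin{lemma}\label{lem:series}
  For~$\sigma>0$, the equation~$(\Id-\Pi_{z,\vt})u=1/\xi$ has a unique solution~$u\in C(\I)$, and
  $$ \gS(z,\vt)=1+\FF_{z,\vt}u. $$
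\end{lemma}

\begin{proof}
  By~\eqref{eq:branch} and~\eqref{eq:inv}, the norm of~$\Pi_{z,\vt}^k$ on~$C(\I)$ is at most~$2^{(1-mk)\sigma/2}$, so the solution is~$u=\sum_{k\geq0}\Pi_{z,\vt}^k(1/\xi)$. For~$h\in\cH^m$ and~$y\in\Q\cap(0,1)$ we have
  $$ q(h(y))=q_h(y)q(y),\qquad S(h(y))=\vphi_h(y)+S(y), $$
  while~$\xi\,\Pi_{z,\vt}(f/\xi)=\sum_hq_h^{-2-z}\e^{i\ip{\vt,\vphi_h}}f\circ h$. The rationals~$x\in(0,1)$ with~$mk<r(x)\leq m(k+1)$ are exactly the numbers~$h(y)$ with~$h\in\cH^{mk}$ and~$y\in Y$, each obtained once. They thus contribute~$\FF_{z,\vt}\Pi_{z,\vt}^k(1/\xi)$ to~$\gS(z,\vt)$. The point~$x=1$ contributes~$1$.
\end{proof}

\subsection{Small height}

By Lemma~\ref{lem:central} and~\eqref{eq:pert-small}, for small~$z$ and~$\vt$ the operator
\begin{equation}\label{eq:R}
  \cR:=(\Id-\Pi_{z,\vt}+\PP)^{-1}=\sum_{k\geq0}(\cR_0\Delta)^k\cR_0=\cR_0+O(\abs z+\nt^\beta)
\end{equation}
exists on~$\cB_\infty$ and is holomorphic in~$z$. Define
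\begin{equation}\label{eq:Lambda}
  \Lambda(z,\vt):=\mu(\cR\1)-1=\mu(\Delta\1)+\mu(\Delta\cR_0\Delta\1)+O(\norm\Delta^3).
\end{equation}
For~$f\in\cB_\infty$ we have~$(\Id-\Pi_{z,\vt})\cR f=f-\mu(\cR f)\1$, and in particular~$(\Id-\Pi_{z,\vt})\cR\1=-\Lambda\1$. When~$\Lambda\neq0$, the equation~$(\Id-\Pi_{z,\vt})u=1/\xi$ is thus solved by
\begin{equation}\label{eq:solution}
  u=\cR(1/\xi)-\frac{\mu(\cR(1/\xi))}{\Lambda(z,\vt)}\,\cR\1,
\end{equation}
which is the usual formula for a perturbation of rank one.

\begin{lemma}\label{lem:small}
  There are~$\tau_0\in(0,\theta/2)$ and~$t_0,C>0$ such that, for~$\abs z\leq2\tau_0$ and~$\nt\leq t_0$, the expansion~\eqref{eq:R} is valid and
  \begin{gather}
    \Lambda(z,\vt)=\II(\vt)-\fd z+O(\abs z^2+\nt^{2\beta}),\label{eq:Lambda1}\\
    \abs{\Lambda(z,\vt)+\fd z}\leq\tfrac12\fd\abs z+C\nt^\beta.\label{eq:rouche}
  \end{gather}
  In this disc, $\Lambda(\cdot,\vt)$ has exactly one zero~$U(\vt)$. It is simple, and~$U(\vt)\ll\nt^\beta$.
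\end{lemma}

\begin{proof}
  Let~$\ell(x)=-\sum_{0\leq j<m}\log T^jx$. Then~$\ell\circ h=\log q_h$ on~$(0,1)$ for~$h\in\cH^m$, and~$\mu(\ell)=-m\,\mu(\log)=\fd$. By~\eqref{eq:inv}, we have~$\mu(\Delta\1)=\mu(\e^{i\ip{\vt,\vphi}-z\ell}-1)$, that is,
  \begin{equation}\label{eq:first-term}
    \mu(\Delta\1)=\II(\vt)+\mu(\e^{-z\ell}-1)+\mu\big((\e^{-z\ell}-1)(\e^{i\ip{\vt,\vphi}}-1)\big).
  \end{equation}
  The Taylor remainder of~$\e^{-z\ell}$ after~$k\leq3$ terms is~$O(\abs z^k\e^{\theta\ell})$, and~\eqref{eq:moment} implies
  \begin{equation}\label{eq:integrable}
    \mu\big((1+\abs\vphi)^\alpha\e^{\theta\ell}\big)\ll1.
  \end{equation}
  Since~$\abs{\e^{is}-1}\leq2\abs s^\beta$, we obtain~$\II(\vt)\ll\nt^\beta$ and~$\mu(\Delta\1)=\II(\vt)-\fd z+O(\abs z^2+\abs z\nt^\beta)$. With~\eqref{eq:Lambda} and~\eqref{eq:pert-small} this gives~\eqref{eq:Lambda1}, and then~\eqref{eq:rouche} if~$\tau_0$ is small. Once~$Ct_0^\beta<\fd\tau_0$, Rouch\'e's theorem on the circle~$\abs z=2\tau_0$ provides a unique, simple zero. Its size is bounded by~\eqref{eq:rouche}.
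\end{proof}

\subsection{Large height and conclusion}

\begin{proposition}\label{prop:cont}
  There are~$\delta\in(0,1)$ and~$t_0>0$ such that, for~$\nt\leq t_0$, we have~$\abs{U(\vt)}\leq\delta/4$ and~$\gS(\cdot,\vt)$ extends meromorphically to~$\sigma\geq-\delta$. Its only possible pole is a simple one at~$U(\vt)$, with residue
  \begin{equation}\label{eq:residue}
    c(\vt):=-\frac{\mu(\cR(1/\xi))\;\FF_{z,\vt}\cR\1}{\partial_z\Lambda(z,\vt)}\bigg|_{z=U(\vt)},
  \end{equation}
  and~$\gS(z,\vt)\ll B^\kappa$ for~$\abs\sigma\leq\delta\leq\abs z$.
\end{proposition}

\begin{proof}
  Let~$\tau_0$ be given by Lemma~\ref{lem:small}. By Proposition~\ref{prop:resolvent}, \eqref{eq:pert-large} and a Neumann series, there are~$\delta\in(0,\tau_0)$ and~$t_0>0$ such that
  $$ \norm{(\Id-\Pi_{z,\vt})^{-1}}_{2,B}\ll1\qquad(\abs\sigma\leq\delta,\ \abs\tau\geq\tau_0,\ \nt\leq t_0). $$
  In this region~$u=(\Id-\Pi_{z,\vt})^{-1}(1/\xi)$ is holomorphic in~$z$, and~$\norm u_\infty\ll B^\kappa$ by~\eqref{eq:sup}.

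  The rest of the strip~$\abs\sigma\leq\delta$ lies in the disc~$\abs z<2\tau_0$, where we define~$u$ by~\eqref{eq:solution}. Since~$\cB_\infty\subset\cB_2$, the two definitions agree where both apply. Decreasing~$t_0$, we have~$\abs{U(\vt)}\leq\delta/4$, and~\eqref{eq:rouche} gives~$\abs\Lambda\geq\fd\delta/4$ for~$\delta\leq\abs z\leq2\tau_0$, so that~$\norm u_\infty\ll1$ there. By Lemma~\ref{lem:series}, $1+\FF_{z,\vt}u$ is the required continuation.
\end{proof}

\begin{remark}
  Proposition~\ref{prop:resolvent} is false for the H\"older norms~$\norm\cdot_{\infty,B}$. Otherwise the argument above would bound~$\gS(i\tau,0)=\zeta(1+i\tau)/\zeta(2+i\tau)$ as~$\tau\to\infty$, contrary to~\cite[Chapter~VIII]{Titchmarsh}. With~$\cB_2$, all the growth is confined to the single use of~\eqref{eq:sup}.
\end{remark}

\section{Asymptotic behaviour of the pole}

\subsection{First order}

\begin{lemma}\label{lem:first}
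  For~$\nt\leq t_0$, we have
  $$ \fd\,U(\vt)=\II(\vt)+O(\nt^{2\beta}),\qquad c(\vt)=c(0)+O(\nt^\beta),\qquad c(0)\asymp1. $$
\end{lemma}

\begin{proof}
  The first estimate is~\eqref{eq:Lambda1} at~$z=U(\vt)$. Cauchy's inequality, applied to the error term of~\eqref{eq:Lambda1} on the circle~$\abs{z-U(\vt)}=\nt^\beta$, gives
  $$ \partial_z\Lambda(U(\vt),\vt)=-\fd+O(\nt^\beta). $$
  For~$\vt=0$ this is read directly from~\eqref{eq:Lambda1}. We insert it in~\eqref{eq:residue}, along with~\eqref{eq:F} and~\eqref{eq:R}. As~$\mu(1/\xi)=1$, we get~$c(\vt)=\fd^{-1}\FF_{0,0}\1+O(\nt^\beta)$. Finally, $\FF_{0,0}\1$ is a sum of positive terms which depends only on~$m$.
\end{proof}

\subsection{Second order}

Suppose that~$\alpha>1$. Let~$\vv:=\mu(\vphi)/\fd\in\R^d$ and
$$ \MM_\vt f:=-i\,\DD_{i\ip{\vt,\vv},\vt}f=\sum_{h\in\cH^m}\rho_h\,\ip{\vt,\vphi_h-\vv\log q_h}\,f\circ h. $$

\begin{lemma}\label{lem:second}
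  If~$\alpha>1$, then~$\fd\,U(\vt)=\II(\vt)+W(\vt)+O(\nt^{1+\gamma})$, where~$W$ is the real quadratic form
  \begin{equation}\label{eq:second}
    W(\vt):=\ip{\vt,\vv}\,\mu(\ell\ip{\vt,\vphi})-\tfrac12\ip{\vt,\vv}^2\mu(\ell^2)-\mu(\MM_\vt\cR_0\MM_\vt\1).
  \end{equation}
\end{lemma}

\begin{proof}
  By~\eqref{eq:pert-small}, \eqref{eq:pert-second} and linearity, $\norm{\DD_{z,\vt}}\ll\abs z+\nt$. So~$\MM_\vt$ is bounded and linear in~$\vt$. Both~$\MM_\vt$ and~$\cR_0$ preserve real functions, so~$W$ is a real quadratic form.

  Let~$z=U(\vt)$. Since~$\e^{is}=1+is+O(\abs s^\gamma)$, Lemma~\ref{lem:first} and~\eqref{eq:integrable} give~$z=i\ip{\vt,\vv}+O(\nt^\gamma)$. Then~$\Delta=i\MM_\vt+O(\nt^\gamma)$ by~\eqref{eq:pert-second}, whence
  $$ \mu(\Delta\cR_0\Delta\1)=-\mu(\MM_\vt\cR_0\MM_\vt\1)+O(\nt^{1+\gamma}). $$
  Expanding~\eqref{eq:first-term} one order further, again with~\eqref{eq:integrable}, we find
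  $$ \mu(\Delta\1)=\II(\vt)-\fd z+\tfrac12z^2\mu(\ell^2)-iz\,\mu(\ell\ip{\vt,\vphi})+O(\nt^{1+\gamma}). $$
  In the two quadratic terms, $z$ may be replaced by~$i\ip{\vt,\vv}$ within the same error. By~\eqref{eq:Lambda} and~$\Lambda(z,\vt)=0$, the sum of the last two displays is~$O(\nt^3)$, which is the claim.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Let~$\chi(y):=\sum_{x\in\Omega_y}\e^{i\ip{\vt,S(x)}}$, and let~$\delta$ be as in Proposition~\ref{prop:cont}. Write~$U=U(\vt)$, and take~$t_0$ so small that~$\abs{c(\vt)/c(0)-1}\leq\frac12$. For~$X\geq1$, Perron's formula in its integrated form gives
$$ \int_0^X\chi(y)\df y=\frac1{2\pi i}\int_{\delta-i\infty}^{\delta+i\infty}\frac{\gS(z,\vt)X^{3+z}}{(2+z)(3+z)}\df z=\frac{c(\vt)X^{3+U}}{(2+U)(3+U)}+O(X^{3-\delta}). $$
Here we moved the contour to~$\sigma=-\delta$, which is allowed because the integrand is~$O(X^{3+\sigma}B^{\kappa-2})$ for~$\abs z\geq\delta$, and~$\kappa<1$.

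We take the difference between~$X=Q+H$ and~$X=Q$, where~$H=Q^{1-\delta/2}$, and divide by~$H$. There are at most~$q$ fractions of denominator~$q$, so~$\chi(y)=\chi(Q)+O(QH)$ for~$Q\leq y\leq Q+H$. Since~$\abs U\leq\delta/4$, we obtain
\begin{align*}
  \chi(Q)&=\frac{c(\vt)Q^{2+U}}{2+U}\big(1+O(H/Q)\big)+O(QH+Q^{3-\delta}/H)\\
  &=\frac{c(\vt)Q^{2+U}}{2+U}\big(1+O(Q^{-\delta/4})\big).
\end{align*}
At~$\vt=0$ we have~$U=0$ and~$\chi(Q)=\abs{\Omega_Q}$. Dividing the two estimates, we get~\eqref{eq:main} for~$Q$ larger than a constant~$Q_0$, with~$\delta/4$ in place of~$\delta$ and
$$ V(\vt):=\log\frac{c(\vt)}{c(0)}-\log\Big(1+\frac{U(\vt)}2\Big)\ll\nt^\beta. $$
By~\eqref{eq:hyp}, we have~$S=O(1)$ on~$\Omega_{Q_0}$. After a last reduction of~$t_0$, the expectation is thus within~$\frac12$ of~$1$ for~$Q\leq Q_0$, and~\eqref{eq:main} holds in that range as well.

Finally, $\alpha\geq\alpha_0-\eps/2$ and~$\nt\leq1$. The bound on~$V$ therefore gives~\eqref{eq:V}, Lemma~\ref{lem:first} gives~\eqref{eq:U1}, and Lemma~\ref{lem:second} gives~\eqref{eq:U2}, with~$C_\vphi$ the matrix of~$W/\fd$.\qed

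\end{document}
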